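\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{{\bf 1}}
\newcommand{\rK}{{\sf K}}
\newcommand{\rn}{{\sf n}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\SLE}{SLE}
\DeclareMathOperator{\CLE}{CLE}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}

\title{A short proof of Dub\'edat's theorem\\ on double dimers, $\CLE_4$ and $\tau$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dub\'edat proved that, for locally unipotent monodromy near the identity, Kenyon's double-dimer correlators converge to an isomonodromic $\tau$-function, which is also the corresponding correlator of $\CLE_4$. We give a shorter proof of both statements. On the lattice, nilpotency cancels every singular term in the expansion of the determinant, and only Riemann sums remain. In the continuum, we first take the monodromy in $\SU(2)$, where the maximum principle bounds Dub\'edat's martingale, and then continue the resulting identity analytically.
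\end{abstract}

\section{Introduction}

Two independent perfect matchings of a planar graph, drawn together, form doubled edges and disjoint simple loops. This is the double-dimer model. Kenyon predicted that on the square lattice its loops are described at large scales by the nested Conformal Loop Ensemble $\CLE_4$. In \cite{KenDD} he weighted each loop by the half-trace of its holonomy in a flat $\SL_2(\C)$ connection, and showed that the mean weight of a configuration is a determinant. Dub\'edat \cite{Dub} identified the scaling limit of this determinant, and the analogous $\CLE_4$ expectation, with a $\tau$-function of Jimbo, Miwa and Ueno \cite{JMU}.

Much has been built on that result. Basok and Chelkak \cite{BC}, with an estimate of Bai and Wan \cite{BW}, deduced that the homotopy classes of the loops converge in law. This in turn is an input to the convergence of the nesting field \cite{BI} and to the recent preprint \cite{OAI} on convergence of the loops as curves. For the Aztec diamond, Li \cite{Li} identifies the limit by comparison with the half-plane. We know of no second proof of Dub\'edat's theorem itself, and the purpose of this article is to give a simpler one.

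\begin{Thm}[Dub\'edat]\label{Thm:main}
Let $\lambda_1,\dots,\lambda_n$ be distinct points of the upper half-plane $\H$, and let $\rho:\pi_1(\H\setminus\{\lambda_1,\dots,\lambda_n\})\to\SL_2(\C)$ have unipotent local monodromies. If $\rho$ is sufficiently close to the trivial representation, then for double dimers on the half-plane square lattice of mesh $\delta$,
$$\lim_{\delta\searrow0}\E^\delta_{{\rm dimer}^2}\Big(\prod_\ell\frac{\Tr\rho(\ell)}2\Big)
=\tau(\H\setminus\{\lambda_1,\dots,\lambda_n\};\rho)
=\E_{\CLE_4(\H)}\Big(\prod_\ell\frac{\Tr\rho(\ell)}2\Big).$$
\end{Thm}
\begin{proof}
Lemmas \ref{Lem:riemann} and \ref{Lem:series} give the first equality, and Theorem \ref{Thm:CLE} gives the second.
\end{proof}

The statement in \cite{Dub} is the case of $\SL_2(\R)$. Each equality is simplified by one observation.

\begin{enumerate}
\item In the trace expansion of Kenyon's determinant, a term with two consecutive edges on the same cut contains the square of a nilpotent matrix. So the inverse Kasteleyn matrix is needed only without monodromy, and only between points at macroscopic distance. This replaces the multivalued discrete holomorphic functions, the parametrices and the near-boundary estimates of \cite{Dub}.
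\item For $\SU(2)$ monodromy, the fundamental solution $Y$ of the Fuchsian system is unitary on $\R$, and $\log\|Y\|$ is a single-valued subharmonic function. It follows that the $\SLE_4$ martingale is bounded by a power of conformal radii, however the exploration winds around the punctures. Hence no cuts have to be followed or redrawn during the exploration, and no uniform bounds for the Schlesinger equations are required. We reach unipotent monodromy by analytic continuation at the very end. As a by-product, Theorem \ref{Thm:CLE} covers every representation near the identity.
\end{enumerate}

Several ingredients come from earlier work. The local martingale of Lemma \ref{Lem:locmart} and its use along the $\SLE_4(-2)$ exploration are Dub\'edat's (see \cite{DKP} for an extension). Lemmas \ref{Lem:choice} and \ref{Lem:pinch} are unitary counterparts of lemmas in \cite{Dub}. One crossing estimate is still needed, to show that the $\CLE_4$ expectation exists; we prove it by the loop-soup method of \cite{SW,Dub}. Riemann sums along cuts go back to Kenyon \cite{Ken,KenDD}, and Lis, Rey and Ryan \cite{LRR} combine them with a trace expansion. Basok and Izyurov \cite{BI} bound moments of loop counts by a related expansion in which only alternating terms survive. Series of cyclic integrals for $\tau$-functions go back to Sato, Miwa and Jimbo \cite{SMJ}. Tata \cite{Tata} relates such a series to dimers for general monodromy, where it has logarithmic divergences. Lemma \ref{Lem:exist} uses the vanishing argument of Zhou \cite{Zhou}. Lemma \ref{Lem:finite} uses the log-concavity argument of Sheffield \cite{SheRS}; for another use of height correlations to exclude infinite paths, see \cite{Ray}.

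Section 2 states the classical facts that we use and constructs the $\tau$-functions. Section 3 treats double dimers and Section 4 treats $\CLE_4$. Section 5 contains the crossing estimate and the passage to infinite volume; it does not depend on Sections 3 and 4.

\section{Background and notations}

A {\em system of cuts} consists of disjoint simple piecewise smooth arcs $c_1,\dots,c_n$, where $c_j$ leaves $\R$ transversally at a point called its {\em foot} and runs in $\H$ to $\lambda_j$. We let $\Gamma_j$ be the union of $c_j$ and its mirror image, oriented from $\bar\lambda_j$ to $\lambda_j$. A representation $\rho$ is described by matrices $M_j$: the holonomy $\rho(\ell)$ is the product, in order of crossing, of a factor $M_j$ for each crossing of $c_j$ from left to right and a factor $M_j^{-1}$ for each crossing from right to left. We write
$$M_j=\exp(-2i\pi\Theta_j),\qquad\Theta_j\in\mathfrak{sl}_2(\C),\qquad\theta_j=\|\Theta_j\|,\qquad|\theta|^2=\sum_j\theta_j^2,$$
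where $\|\cdot\|$ is the operator norm. In the {\em unipotent case}, $\Theta_j^2=0$ for all $j$. In the {\em unitary case}, every $\Theta_j$ is Hermitian and $\theta_j<\frac12$.

\subsection{Dimers and double dimers}

Let $\Xi=\delta\Z^2\cap\H$, with Kasteleyn matrix $\rK(w,b)=b-w$ for adjacent white and black vertices. We use the following results of Kenyon \cite{Ken}; see \cite[Section 2]{BI} for this normalization. The dimer measure on $\Xi$ is the weak limit of the uniform measures on suitable finite simply connected subgraphs exhausting $\Xi$. It is invariant under horizontal translations. The inverse Kasteleyn matrices of these subgraphs converge entrywise to a kernel satisfying
\begin{equation}\label{eq:K}
\rK^{-1}(b,w)=\frac1{2\pi}\sum_{\alpha,\beta=\pm}\frac{u_\alpha(b)u_\beta(w)}{b^\alpha-w^\beta}+O\Big(\frac\delta{|b-w|^2}\Big),
\end{equation}
where $z^+=z$, $z^-=\bar z$, $u_+=1$ and $u_-(z)=-(-1)^{\Im z/\delta}$. The occupations of distinct edges $wb$, $w'b'$ have covariance $-\rK(w,b)\rK(w',b')\rK^{-1}(b,w')\rK^{-1}(b',w)$. The variance of the height of a face tends to infinity with its lattice distance to $\R$.

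Place the punctures at centers of faces converging to the $\lambda_j$, and the cuts on the dual graph. For an edge $e=w_eb_e$ crossing $c_j$, put $s_e=1$ if $b_e$ is on the right of $c_j$ and $s_e=-1$ otherwise. Let $\rK_\rho$ be obtained from $\rK\otimes\Id_2$ by multiplying the block of each such edge by $M_j^{s_e}$. On the finite subgraphs, Kenyon's formula \cite{KenDD} reads
\begin{equation}\label{eq:Kenyon}
\E_{{\rm dimer}^2}\Big(\prod_\ell\frac{\Tr\rho(\ell)}2\Big)=\det\big(\rK_\rho(\rK^{-1}\otimes\Id_2)\big).
\end{equation}
It also holds on $\Xi$, as we check in Lemma \ref{Lem:finite}.

\subsection{Isomonodromic deformations and $\tau$-functions}

On $\hat\C\setminus\Gamma_j$, set $E_j(z)=\big(\frac{z-\lambda_j}{z-\bar\lambda_j}\big)^{\Theta_j}$, with $E_j(\infty)=\Id$. We look for a matrix function $Y$ such that
\begin{equation}\label{eq:RH}
Y\text{ is holomorphic on }\hat\C\setminus\textstyle\bigcup_j\Gamma_j,\qquad Y(\infty)=\Id,\qquad H_j=YE_j^{-1}\text{ is holomorphic near }\Gamma_j.
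\end{equation}
We shall often {\em slide} the punctures along their cuts, keeping the $\Theta_j$ fixed. When $\lambda_j$ reaches its foot, $E_j=\Id$ and that puncture drops out of the problem.

Surround the $\Gamma_j$ by analytic Jordan curves with disjoint closed interiors. Then \eqref{eq:RH} is a Riemann--Hilbert problem on these curves, whose jumps $E_j$ are analytic and have determinant $1$. Such a problem is Fredholm of index zero \cite{CG,FIKN}. Explicitly, if the only solution with $Y(\infty)=0$ is zero, then there is exactly one solution with $Y(\infty)=\Id$. When the jumps depend holomorphically on parameters, this persists for nearby parameters, and the solution depends holomorphically on them. Here the parameters are $\Theta_j,\lambda_j,\bar\lambda_j$, regarded as independent, and $\lambda_j=\bar\lambda_j$ is allowed.

\begin{Lem}\label{Lem:exist}
In the unitary case, \eqref{eq:RH} has a unique solution, and $Y(z)Y(\bar z)^*=\Id$. For fixed cuts and all sufficiently small complex $\Theta_j$, it has a unique solution for all positions of the punctures along the cuts.
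\end{Lem}
\begin{proof}
In the unitary case $E_j(z)E_j(\bar z)^*=\Id$. So, whatever the value of $Y(\infty)$, the function $Y(z)Y(\bar z)^*$ is holomorphic on $\hat\C$, hence constant. If $Y(\infty)=0$, then $YY^*=0$ on $\R$, and $Y=0$. This proves the first assertion. The second follows from the case $\Theta=0$, since the set of positions is compact.
\end{proof}

Let $(\mu_a)$ list the $2n$ points $\lambda_j,\bar\lambda_j$. Liouville's theorem gives $\det Y=1$ and
\begin{equation}\label{eq:Fuchs}
\partial_zY\,Y^{-1}=A(z)=\sum_a\frac{A_a}{z-\mu_a},\qquad\partial_{\mu_a}Y\,Y^{-1}=-\frac{A_a}{z-\mu_a},
\end{equation}
where $A_a$ is the value of $H_j\Theta_jH_j^{-1}$ at $\lambda_j$, or of $-H_j\Theta_jH_j^{-1}$ at $\bar\lambda_j$. The compatibility conditions of \eqref{eq:Fuchs} are the Schlesinger equations. By \cite{JMU} they imply that the form
$$\omega=\frac12\sum_{a\ne b}\Tr(A_aA_b)\,d\log(\mu_a-\mu_b)=\frac12\sum_a\mathop{\rm Res}_{z=\mu_a}\Tr\big(A(z)^2\big)\,d\mu_a$$
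is closed. Substituting $Y=H_jE_j$ in the residues, we find
\begin{equation}\label{eq:omega}
\hat\omega:=\omega+\sum_j\Tr(\Theta_j^2)\,d\log(\lambda_j-\bar\lambda_j)=\sum_j\big(\psi_j(\lambda_j)\,d\lambda_j-\psi_j(\bar\lambda_j)\,d\bar\lambda_j\big),\qquad\psi_j=\Tr(\Theta_jH_j^{-1}H_j').
\end{equation}
The closed form $\hat\omega$ is thus regular when punctures reach $\R$. It vanishes when all of them are on $\R$, since then $H_j=\Id$. Define
$$f=\int\hat\omega,$$
where the integral is taken as the punctures slide from the feet to their positions, in any order. For fixed cuts, $f$ is a holomorphic function of $\Theta=(\Theta_1,\dots,\Theta_n)$ near $0$.

In the unipotent case $\hat\omega=\omega$. Moreover, when all punctures are on $\R$, the residues $A_a$ equal $\pm\Theta_j=\mp(M_j-\Id)/2i\pi$ and $f=0$. These are the conditions that define the $\tau$-function in \cite[Section 2.4]{Dub}, so
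$$\tau(\H\setminus\{\lambda_1,\dots,\lambda_n\};\rho)=e^f.$$

\subsection{SLE and CLE}\label{Sec:CLE}

A chordal Loewner chain solves $\partial_tg_t=2/(g_t-W_t)$ with $W$ continuous, and it is an $\SLE_4$ when $W/2$ is a standard Brownian motion. Locally in time, a radial Loewner chain is the conformal image of a time-changed chordal one \cite{Law}. We use the two standard constructions of $\CLE_4$, whose equivalence is proved in \cite{SW}.

The first is the exploration by symmetric $\SLE_4(-2)$ \cite{SheCLE}; see also \cite{SchWil,SSW} and \cite[Section 2]{WW}. Let $D$ be a simply connected domain with finitely many punctures, and choose one of them as target. The exploration is a radial Loewner chain of domains $D_t$, whose conformal radius at the target is proportional to $e^{-t}$. It carries a boundary arc $I_t$ of $D_t$, running from the force point to the tip, and it has the following properties.
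\begin{itemize}
\item[(E1)] Seen from the target, $I_t$ has harmonic measure $|B_t|/\pi$, where $B$ is a standard Brownian motion started at $0$. The outermost loop around the target is completed when $|B|$ reaches $\pi$.
\item[(E2)] From a stopping time at which $B\neq0$ until $|B|$ hits $0$ or $\pi$, the chain is a time-changed chordal $\SLE_4$ from the tip to the force point. This simple curve cuts the domain in two. The part on the side of $I_t$ is the interior of an outermost loop, which is completed at the end of the excursion.
\item[(E3)] Let $\sigma$ be the first time at which $|B|=\pi$ or some puncture is disconnected from the target. Every puncture is interior to $\bigcap_{t<\sigma}D_t$. Let $D^1,\dots,D^p$ be the components of this interior that contain punctures. Given the exploration up to $\sigma$, the loops in the $D^k$ form independent nested $\CLE_4$'s. They include every loop that surrounds a puncture, except the loop completed at $\sigma$ if there is one.
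\end{itemize}
Property (E3) is the branching rule of the exploration tree: the explorations aimed at the various punctures agree up to $\sigma$ and then start afresh.

The second construction uses the Brownian loop soup of central charge $1$. This is a Poisson process of loops whose intensity is a constant multiple of $\int d^2z\int_0^\infty t^{-2}\,\P^t_z\,dt$, where $\P^t_z$ is the law of the Brownian bridge of duration $t$ from $z$ to $z$. In a bounded domain, the loops of diameter at least $r>0$ have finite mass. A {\em chain} is a finite sequence of loops, each meeting the next, and a {\em cluster} is a maximal set of loops joined by chains. The outermost $\CLE_4$ loops in $D$ are the outer boundaries of the outermost clusters of the soup restricted to $D$. They are Jordan curves in $D$, and a given point is a.s.\ surrounded by one of them.

\subsection{Unitary $\tau$-functions in simply connected domains}

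Throughout this subsection we are in the unitary case. Put
$$G_j(z)=\log\Big|\frac{z-\bar\lambda_j}{z-\lambda_j}\Big|,\qquad P_j(x)=\frac{2\Im\lambda_j}{|x-\lambda_j|^2}.$$
Thus $P_j$ is the normal derivative of the Green function $G_j$, and $P_j\,dx/2\pi$ is harmonic measure seen from $\lambda_j$. The next lemma is our only estimate on $Y$.

\begin{Lem}\label{Lem:max}
We have $\log\|Y^{\pm1}\|\le\sum_j\theta_jG_j$ in $\H$. For real $x$, the matrix $A(x)$ is anti-Hermitian and
$$\|A(x)\|\le\sum_j\theta_jP_j(x).$$
\end{Lem}
\begin{proof}
The jumps of $Y$ are unitary, so $\log\|Y\|$ is single-valued and subharmonic away from the punctures. It vanishes on $\R\cup\{\infty\}$, and near $\lambda_j$ it is at most $\theta_jG_j+O(1)$. The maximum principle gives the first bound; note that $\|Y^{-1}\|=\|Y\|$ in $\SL_2(\C)$. Since $Y$ is unitary on $\R$, the traceless matrix $iA(x)$ is Hermitian. Hence $\|Y(x+i\eps)\|=1+\eps\|A(x)\|+O(\eps^2)$, and the second bound follows from the first.
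\end{proof}

\begin{Lem}\label{Lem:choice}
Neither $A$ nor $f$ depends on the cuts. If the punctures are moved by an automorphism $\phi$ of $\H$, then $f$ is unchanged and $Y$ becomes $UY\circ\phi^{-1}$, with $U$ constant and unitary.
\end{Lem}
\begin{proof}
Since $\theta_j<\frac12$, the exponent of each branch of $Y$ at $\lambda_j$ is determined by its local monodromy. So the ratio of the solutions for two systems of cuts, continued from $\infty$, is holomorphic in $\H$ and unitary on the boundary. By reflection it is constant. Thus $A$ and $\hat\omega$ do not depend on the cuts.

For $f$ we use induction on $n$, starting from $n=0$. Sliding $\lambda_j$ to its foot first, we write $f$ as an integral that depends only on $c_j$, plus the value of $f$ for the other punctures and the restriction of $\rho$ to $\H\setminus c_j$. Hence two systems with a common cut give the same value.

The vertical segments below the punctures of least imaginary part all belong to one system. So all systems containing at least one of these segments give the same value $f^*$. Under small isomonodromic displacements we can keep all these segments vertical, which shows that $df^*=\hat\omega$. For an arbitrary system, $f-f^*$ is therefore constant as the punctures slide. It vanishes once the cuts are short, because they are then isotopic to vertical segments.

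Finally, choose cuts whose feet remain finite under $\phi$. Then $Y(\phi^{-1}(\infty))^{-1}\,Y\circ\phi^{-1}$ solves the transported problem. Its factors $H_j$ differ from $H_j\circ\phi^{-1}$ by a constant on the left and a constant commuting with $\Theta_j$ on the right. So $\psi_j(z)dz$ and $\hat\omega$ are preserved.
\end{proof}

Now let $D\subset\H$ be simply connected, and restrict $\rho$ to $D$ minus the punctures it contains. Mapping $D$ onto $\H$, we obtain a real number $f(D)$. Let $r_j(D)$ be the conformal radius of $D$ at $\lambda_j$. For a boundary arc $I$ of $D$, let $U_I\in\SU(2)$ be the transport matrix of the equation $\partial_xY=AY$ along the image of $I$. We set
$$Z(D)=e^{f(D)}\prod_{\lambda_j\in D}r_j(D)^{-2\theta_j^2},\qquad\chi(D,I)=\tfrac12\Tr U_I\in[-1,1].$$
These do not depend on the uniformizing map, and are unchanged by a unitary conjugation of $\rho$. By Lemma \ref{Lem:max},
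\begin{equation}\label{eq:chi}
1-\chi(D,I)=\tfrac12\|U_I-\Id\|^2\le\tfrac12\Big(\sum_j\theta_j\int_IP_j\Big)^2.
\end{equation}

\begin{Lem}\label{Lem:pinch}
Let $(D_m)$ be a decreasing sequence of simply connected domains, with every puncture interior to $\bigcap_mD_m$. Let $D^1,\dots,D^p$ be the components of this interior that contain punctures.
\begin{enumerate}
\item We have $Z(D_m)\to\prod_kZ(D^k)$.
\item Suppose that the harmonic measure of a boundary arc $I_m$ of $D_m$ tends to $1$ from the punctures in $D^1$ and to $0$ from the others. Then $\chi(D_m,I_m)\to\frac12\Tr\rho(\gamma)$, where $\gamma$ is a simple loop in $D^1$ around all its punctures.
\end{enumerate}
\end{Lem}
\begin{proof}
It suffices to argue along subsequences. By Carath\'eodory's kernel theorem, the conformal radii converge, and there are uniformizing maps $\phi^k_m:D_m\to\H$ converging on $D^k$ to a uniformizing map $\phi^k:D^k\to\H$. For $k\ne l$, the automorphisms $\phi_m^k\circ(\phi_m^l)^{-1}$ of $\H$ leave every compact set. So we may assume that they converge to a boundary point $x_{kl}\neq\infty$, locally uniformly on $\hat\C\setminus\{x_{lk}\}$.

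Call the punctures in $D^k$ {\em group $k$}. Choose cuts for them in the coordinate $\phi^k$, with feet different from the $x_{kl}$. Transfer these cuts to $D_m$ by $\phi_m^k$, adjusting their tips slightly. In the coordinate $\phi^k_m$, the cuts of group $k$ converge and those of group $l\neq k$ shrink to $x_{kl}$. For large $m$ they therefore form a system of cuts in $D_m$. After a unitary conjugation of $\rho$, the matrices $\Theta_j$ of group $k$ are those of $D^k$.

Work in the coordinate $\phi_m^k$, with the punctures anywhere along their cuts. Let $Y^k$ be the solution of \eqref{eq:RH} for group $k$ alone. Then $F=Y(Y^k)^{-1}$ is holomorphic away from the shrinking cuts and their mirror images, and $F(\infty)=\Id$. On circles of small radius $r$ about the $x_{kl}$, Lemma \ref{Lem:max} and reflection give $\|F\|\le C$ for large $m$, with $C$ independent of $r$. Apply Cauchy's formula outside these circles, and let $m\to\infty$ and then $r\to0$. We obtain $F\to\Id$ locally uniformly away from the $x_{kl}$, uniformly in the positions of the punctures.

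Since $H_j=FH_j^k$ for $j$ in group $k$, deleting the other groups changes $\psi_j$ by $o(1)$. Sliding the groups to their feet one after another, we get $f(D_m)\to\sum_kf(D^k)$. This proves (1).

For (2), take $k=1$, and let $A^{(m)}$ and $A^{(\infty)}$ be the coefficients in \eqref{eq:Fuchs} for $D_m$ and $D^1$. As $F\to\Id$, we have $A^{(m)}\ind_{I_m}\to A^{(\infty)}$ locally in measure on $\R$. By Lemma \ref{Lem:max}, $\|A^{(m)}\|\ind_{I_m}$ is at most $C/(1+x^2)$ plus a term, due to the other groups, whose integral tends to $0$. So the convergence holds in $L^1(\R)$, and the transport matrices along $\R$ converge. Their half-traces are $\chi(D_m,I_m)$ and, in the limit, $\frac12\Tr\rho(\gamma)$.
\end{proof}

\section{Convergence}

In this section we are in the unipotent case, with $\Theta$ small. We take cuts made of finitely many horizontal and vertical segments. Define
\begin{equation}\label{eq:L}
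L=-\sum_{m\ge2}\frac1m\sum_{j_1,\dots,j_m}\Tr(\Theta_{j_1}\cdots\Theta_{j_m})\int_{\Gamma_{j_1}}\!\!\cdots\int_{\Gamma_{j_m}}\frac{dz_1\cdots dz_m}{(z_1-z_2)(z_2-z_3)\cdots(z_m-z_1)},
\end{equation}
where the inner sum is restricted to $j_k\ne j_{k+1}$ for all $k$ modulo $m$. The $\Gamma_j$ are at positive distance from one another, so the series converges geometrically.

\begin{Lem}\label{Lem:riemann}
As $\delta\searrow0$, the determinant in \eqref{eq:Kenyon} converges to $e^L$.
\end{Lem}
\begin{proof}
Approximate the cuts by dual paths with the same number of corners. If $e$ crosses $c_j$, the corresponding step of the dual path is $\Delta_e=is_e(b_e-w_e)$. Since $M_j^{s_e}-\Id=-2i\pi s_e\Theta_j$, the twist adds $-2\pi\Delta_e\Theta_j$ to the block of $e$. So the determinant equals $\det(\Id-T)$, where $T$ is indexed by the edges crossing the cuts and has blocks
$$T(e,e')=2\pi\Delta_e\,\rK^{-1}(b_e,w_{e'})\,\Theta_j\qquad(e\text{ crossing }c_j).$$
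With indices modulo $m$, we have
$$\Tr T^m=\sum_{j_1,\dots,j_m}\Tr(\Theta_{j_1}\cdots\Theta_{j_m})\sum_{e_k\text{ crossing }c_{j_k}}\ \prod_{k=1}^m2\pi\Delta_{e_k}\rK^{-1}(b_{e_k},w_{e_{k+1}}).$$
The first factor vanishes if $m=1$ or if $j_k=j_{k+1}$ for some $k$. In all other terms, $\rK^{-1}$ is evaluated between different cuts, where it is bounded. Hence $|\Tr T^m|\le(C|\theta|)^m$ uniformly in $\delta$. It follows that $\det(\Id-T)=\exp(-\sum_m\frac1m\Tr T^m)$ for small $\Theta$, and that we may pass to the limit term by term.

Insert \eqref{eq:K} and expand the product; the errors contribute $O(\delta)$. The sum over each $e_k$ becomes an integral against a measure on $c_{j_k}$ with masses $\Delta_eu_\alpha(b_e)u_\beta(w_e)$. These measures have bounded total variation, and their weak limits are as follows.
\begin{itemize}
\item If $\alpha=\beta=+$, the mass is $\Delta_e$ and the limit is $dz$.
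\item If $\alpha=\beta=-$, the mass is $\Delta_e$ on vertical steps and $-\Delta_e$ on horizontal steps. The limit is $-d\bar z$.
\item If $\alpha\ne\beta$, the masses alternate in sign along each segment, and the limit is $0$.
\end{itemize}
The integrands are continuous, so each multiple sum converges to the integral against the product of these limits. As $\int_{c_j}g(z)dz-\int_{c_j}g(\bar z)d\bar z=\int_{\Gamma_j}g(z)dz$, we obtain \eqref{eq:L}.
\end{proof}

\begin{Lem}\label{Lem:series}
We have $L=f$.
\end{Lem}
\begin{proof}
Fix $w\notin\bigcup_j\Gamma_j$ and let $S(z)=Y(w)^{-1}Y(z)/(w-z)$. By nilpotency,
$$E_j(z)=\Id+\Theta_j\int_{\Gamma_j}\frac{du}{u-z}.$$
Hence $S\Theta_j$ is holomorphic near $\Gamma_j$, and so is $S(z)-\int_{\Gamma_j}S(u)\Theta_j\frac{du}{u-z}$. Liouville's theorem gives
$$S(z)=\frac{\Id}{w-z}+\sum_j\int_{\Gamma_j}S(u)\Theta_j\frac{du}{u-z}.$$
Multiplying on the right by $\Theta_k$ removes the term $j=k$. The result is an equation for the functions $S\Theta_k$ on $\Gamma_k$ whose kernel is bounded and small. Solving it by iteration, we get
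$$S(z)-\frac{\Id}{w-z}=\sum_{m\ge1}\ \sum_{j_1\ne j_2\ne\cdots\ne j_m}\Theta_{j_1}\cdots\Theta_{j_m}\int_{\Gamma_{j_1}}\!\!\cdots\int_{\Gamma_{j_m}}\frac{du_1\cdots du_m}{(w-u_1)(u_1-u_2)\cdots(u_m-z)}.$$
As $w\to z$, the left side tends to $-Y^{-1}Y'(z)$. Multiply by $\Theta_j$ and take the trace. This removes the terms with $j_1=j$ or $j_m=j$, and $\Tr(\Theta_jY^{-1}Y')=\psi_j$. So, near $\Gamma_j$,
$$\psi_j(z)=-\sum_{m\ge1}\ \sum_{j\ne j_1\ne\cdots\ne j_m\ne j}\Tr(\Theta_j\Theta_{j_1}\cdots\Theta_{j_m})\int_{\Gamma_{j_1}}\!\!\cdots\int_{\Gamma_{j_m}}\frac{du_1\cdots du_m}{(z-u_1)(u_1-u_2)\cdots(u_m-z)}.$$
Now differentiate \eqref{eq:L} with respect to the endpoints of $\Gamma_j$. Cyclic symmetry cancels the factor $\frac1m$, and we find $\partial_{\lambda_j}L=\psi_j(\lambda_j)$ and $\partial_{\bar\lambda_j}L=-\psi_j(\bar\lambda_j)$. Thus $dL=\hat\omega$ as the punctures slide. Finally, $L=0$ when they are at their feet.
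\end{proof}

\section{$\SLE_4$ martingales via unitary $\tau$-functions}

Consider a nested $\CLE_4$ in $\H$. Let $\ell_j$ be the outermost loop that surrounds $\lambda_j$ and no other puncture, let $D_j^*$ be its interior, and put
$$R_j=\log\frac{r_j(\H)}{r_j(D_j^*)}.$$
Let $\mathcal L$ consist of $\ell_1,\dots,\ell_n$ and the loops that surround at least two punctures. The next two lemmas concern the unitary case.

\begin{Lem}\label{Lem:locmart}
Let $D_t=g_t^{-1}(\H)$ be a chordal Loewner chain, considered before any puncture is swallowed. Then
\begin{equation}\label{eq:growth}
0\le d\log Z(D_t)\le-2|\theta|^2\sum_jd\log r_j(D_t).
\end{equation}
If the chain is an $\SLE_4$ and $I_t$ is the left, or the right, boundary arc from $\infty$ to the tip, then $Z(D_t)\chi(D_t,I_t)$ is a local martingale.
\end{Lem}
\begin{proof}
Work in the coordinate $g_t$, in which $d\mu_a=2dt/(\mu_a-W_t)$ and the monodromy is constant. We have $r_j(D_t)=2\Im g_t(\lambda_j)/|g_t'(\lambda_j)|$, and $\Tr A_a^2=2\theta_j^2$ at both ends of $\Gamma_j$. So \eqref{eq:omega} gives
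$$d\log Z=\omega+\sum_j2\theta_j^2\,d\log|g_t'(\lambda_j)|=-\sum_{a,b}\frac{\Tr(A_aA_b)}{(\mu_a-W_t)(\mu_b-W_t)}\,dt=-\Tr\big(A(W_t)^2\big)\,dt.$$
The last expression equals $2\|A(W_t)\|^2dt$, while $d\log r_j=-P_j(W_t)^2dt$. Thus \eqref{eq:growth} follows from Lemma \ref{Lem:max} and the Cauchy--Schwarz inequality.

The transport along $I_t$ is $U_t=Y(W_t)$, where $Y$ is continued from $\infty$ along a real half-line. By \eqref{eq:Fuchs}, the motion of the punctures contributes $-2A'U_t\,dt$ to $dU_t$. For $\SLE_4$, It\^o's formula therefore gives
$$dU_t=AU_t\,dW_t+2(A'+A^2)U_t\,dt-2A'U_t\,dt=AU_t\,dW_t+\Tr(A^2)U_t\,dt,$$
where $A$ is evaluated at $W_t$ and we used $2A^2=\Tr(A^2)\Id$. Hence $Z(D_t)U_t$ has no drift.
\end{proof}

The bound \eqref{eq:growth} is invariant under conformal maps and time changes, so it also holds for radial chains.

\begin{Lem}\label{Lem:step}
Run the exploration of Section \ref{Sec:CLE} in a domain $D$ up to time $\sigma$. Let $\xi=\frac12\Tr\rho(\ell)$ if a loop $\ell$ is completed at $\sigma$, and $\xi=1$ otherwise. If $\sup_{t<\sigma}Z(D_t)$ is integrable, then
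$$Z(D)=\E\Big(\xi\prod_kZ(D^k)\Big).$$
\end{Lem}
\begin{proof}
Let $X_t=Z(D_t)\chi(D_t,I_t)$. Let $\sigma_q$ be the first time at which $t=q$, or $|B_t|=\pi-1/q$, or some puncture is at hyperbolic distance at least $q$ from the target in $D_t$. Then $\sigma_q\uparrow\sigma$. Up to $\sigma_q$, Harnack's inequality makes the $P_j$ comparable. So \eqref{eq:growth}, \eqref{eq:chi} and (E1) show that $Z(D_t)$ is bounded and Lipschitz in $t$, and that $1-\chi(D_t,I_t)\le CB_t^2$, with deterministic constants depending on $q$.

Take a stopping time $\sigma'\le\sigma_q$. Cut $[0,\sigma']$ at the successive times when $|B|$ reaches $\eps$, then $0$, then $\eps$, and so on. By the upcrossing inequality, the expected number of intervals is $O(1/\eps)$. On an interval where $|B|$ starts from $\eps$, the increment of $X$ has conditional mean zero, by (E2) and Lemma \ref{Lem:locmart}. On any other interval, the increment is $O(\eps^2+\text{length})$. The total length of these other intervals is at most the time spent by $B$ in $[-\eps,\eps]$ before time $q$, whose mean is $O(\eps)$. So $\E X_{\sigma'}=X_0+O(\eps)$, and $\eps$ is arbitrary.

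Thus $X$ is a local martingale on $[0,\sigma)$, dominated by an integrable variable. It converges a.s.\ as $t\uparrow\sigma$, and its limit has mean $Z(D)$. By Lemma \ref{Lem:pinch}(1), $Z(D_t)\to\prod_kZ(D^k)$. If $\sigma$ ends an excursion of $B$, the interior of the completed loop is one of the $D^k$, and $\chi(D_t,I_t)\to\xi$ by (E2) and Lemma \ref{Lem:pinch}(2). Otherwise $\sigma$ is an increasing limit of zeros of $B$, because no disconnection occurs in the course of an excursion. At these zeros $\chi=1=\xi$.
\end{proof}

\begin{Thm}\label{Thm:CLE}
For all sufficiently small $\Theta\in\mathfrak{sl}_2(\C)^n$,
\begin{equation}\label{eq:CLE}
e^f=\E\Big(\prod_{\ell\in\mathcal L}\frac{\Tr\rho(\ell)}2\ \prod_{j=1}^ne^{R_j\Tr(\Theta_j^2)}\Big).
\end{equation}
In the unipotent case, this is the second equality of Theorem \ref{Thm:main}.
\end{Thm}
\begin{proof}
Consider first the unitary case. Explore $\H$ up to time $\sigma$. Repeat this in each of the resulting domains, and so on, leaving a domain untouched once it is one of the $D_j^*$. Each step separates two punctures or completes a loop of $\mathcal L$. Since $\mathcal L$ is finite (Lemma \ref{Lem:moments}), the procedure ends. By (E3), the loops completed at the ends of the steps are exactly those of $\mathcal L$, and the final domains are $D_1^*,\dots,D_n^*$.

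At each stage, multiply the factors $\xi$ collected so far by the values of $Z$ on the current domains. We have $|\xi|\le1$, and the current domain of $\lambda_j$ always contains $D_j^*$. So by \eqref{eq:growth} and Lemma \ref{Lem:pinch}(1), the product of the $Z$'s never exceeds
$$Z(\H)\exp\Big(2|\theta|^2\sum_jR_j\Big).$$
This is integrable for small $|\theta|$, by Lemma \ref{Lem:moments}. Lemma \ref{Lem:step} therefore applies conditionally at every step, and we obtain a dominated martingale. For a single puncture $H_1=\Id$ and $f=0$, so $Z(D_j^*)=r_j(D_j^*)^{-2\theta_j^2}$. Equating the initial value of the martingale with the mean of its final value gives \eqref{eq:CLE}.

By Lemma \ref{Lem:moments} again, the right side of \eqref{eq:CLE} is holomorphic in $\Theta$ near $0$. So is the left side. The traceless Hermitian matrices are a real form of the vector space $\mathfrak{sl}_2(\C)$, so \eqref{eq:CLE} holds for all small $\Theta$.

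In the unipotent case $\Tr(\Theta_j^2)=0$, and a loop that surrounds at most one puncture has $\Tr\rho(\ell)=2$. So the right side of \eqref{eq:CLE} is the mean of the product over all loops.
\end{proof}

\section{Technical results}

\subsection{Crossing estimates}

Let $\U$ be the unit disk. A {\em crossing} of an open vertical strip by a loop is a subarc that joins the two sides and otherwise lies in the strip.

\begin{Lem}\label{Lem:cross}
For $0<\eta<1$ there are $c,C>0$ with the following property. Let $\ell$ be the outermost $\CLE_4$ loop around a given point of a simply connected domain $D\subset\U$. Let $\rn$ be the number of its crossings of a given vertical strip $S$ of width $6\eta$. Then
$$\P(\diam\ell\le\eta)\ge c,\qquad\E(e^{c\rn})\le C.$$
\end{Lem}
\begin{proof}
Obtain all loop soups by restriction from a soup in $2\U$. Call a chain {\em long} if its union has diameter at least $\eta$.

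Let $z\in\overline\U$, and consider the outermost $\CLE_4$ loop around $z$ for the soup in $B(z,\eta/3)$. For some $r>0$, with positive probability, it surrounds $B(z,r)$ and lies in $B(z,\eta/3-r)$. Independently and with positive probability, no loop of the soup both meets $B(z,\eta/3-r)$ and leaves $B(z,\eta/3)$. On these two events no long chain meets $B(z,r)$. Cover $\overline\U$ by finitely many such disks and apply Harris' inequality. We find that the probability $p$ of a long chain in $\U$ is less than $1$. This proves the first bound.

Let $\rn_1$ be the largest number of long chains in $\U$ with no loop in common. The disjoint occurrence inequality for increasing events of a Poisson process (\cite{vdB}; see \cite[Lemma 9.6]{SW}) gives $\P(\rn_1\ge k)\le p^k$.

Let $x$ denote the distance to the middle line of $S$. A {\em passage} is an arc that goes from $\{x=2\eta\}$ to $\{x=3\eta\}$ and otherwise stays strictly between them. Let $\rn_2$ be the total number of passages of the loops of the soup in $\U$. By the strong Markov property, a Brownian motion makes $k\ge1$ passages before time $t$ and before leaving $\U$ with probability at most $C\min(1,t^2)q^k$, for some $q<1$. If a bridge has $k$ passages, then it or its time reversal has at least $k/2-2$ of them in the first half of its lifetime. The law of this half has density at most $2$ with respect to Brownian motion. Hence the mass of the loops in $\U$ with at least $k\geq1$ passages is finite and decays exponentially in $k$. By the exponential formula for Poisson processes, $\rn_2$ has an exponential moment.

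Neither $\rn_1$ nor $\rn_2$ depends on $D$, so it remains to show that $\rn\le2(\rn_1+\rn_2)$. Let $J$ be the closed interior of $\ell$. The crossings are disjoint crosscuts of $S$, so they are ordered from bottom to top. The exterior of $\ell$ lies along one side of each, so a connected subset of $J\cap S$ cannot have points both above and below a crossing. Hence at least $\rn/2$ components of $J\cap S$ contain a crossing.

Let $O$ be such a component; it is relatively open in $J$. The cluster of $\ell$ lies in $J$ and its closure contains $\ell$. So the cluster contains a path, made of pieces of finitely many loops, that runs in $O$ from $\{x<\eta\}$ until it first reaches $\{x=2\eta\}$. If all these loops lie in $S$, they form a long chain in $O$. Otherwise one of them has a passage in $O$, apart from its endpoint. Different components give distinct passages and chains with no common loop, which proves the inequality.
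\end{proof}

\begin{Lem}\label{Lem:moments}
The set $\mathcal L$ is a.s.\ finite. There is a random variable $V$, with $\E(e^{\eps V})<\infty$ for some $\eps>0$, such that for all $\Theta\in\mathfrak{sl}_2(\C)^n$,
$$\sum_jR_j\le V,\qquad\prod_{\ell\in\mathcal L}\Big|\frac{\Tr\rho(\ell)}2\Big|\le e^{|\theta|V}.$$
\end{Lem}
\begin{proof}
Map $\H$ onto $\U$ so that the punctures have distinct real parts. Place a vertical strip of small width $6\eta$ strictly between any two consecutive punctures. Let $\rn(\ell)$ be the total number of crossings of these strips by a simple loop $\ell$. Use the downward rays from the punctures as cuts. The corresponding matrices $\tilde M_j$ are fixed words in the $M_j^{\pm1}$, so $\|\tilde M_j^{\pm1}\|\le e^{C|\theta|}$.

Two consecutive crossings and the arc between them form a crosscut of a wider vertical strip, or of a half-plane, that contains just one puncture. We can close this crosscut into a Jordan curve along the sides of that region and above $\U$. So its algebraic intersection number with the cut of that puncture is $0$ or $\pm1$, and it meets no other cut. The crossings themselves meet no cut. Therefore $\rho(\ell)$ is conjugate to a product of at most $\max(1,\rn(\ell))$ matrices $\tilde M_j^{\pm1}$, and
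$$|\tfrac12\Tr\rho(\ell)|\le\exp\big(C|\theta|(1+\rn(\ell))\big).$$

Fix $j$, and let $\ell^1,\ell^2,\dots$ be the successive loops around $\lambda_j$. Let $v_m$ be $1+\rn(\ell^m)$ plus the decrease of the logarithmic conformal radius at $\lambda_j$ caused by $\ell^m$. By (E1), this decrease is distributed as the exit time of $B$ from $(-\pi,\pi)$. With Lemma \ref{Lem:cross}, we get constants $c,C$ such that, given the previous loops, $e^{cv_m}$ has mean at most $C$ and $\diam\ell^m\le\eta$ with probability at least $c$. Let $\nu$ be the first $m$ with $\diam\ell^m\le\eta$, and $V_j=v_1+\dots+v_\nu$. By the Cauchy--Schwarz and Jensen inequalities,
$$\E(e^{\eps V_j})\le\sum_{m\ge1}\E\big(e^{2\eps(v_1+\dots+v_m)}\big)^{1/2}\,\P(\nu\ge m)^{1/2}\le\sum_{m\ge1}C^{\eps m/c}(1-c)^{(m-1)/2},$$
which is finite for small $\eps$. The loop $\ell^\nu$ surrounds no other puncture. So the loops of $\mathcal L$ around $\lambda_j$ are among $\ell^1,\dots,\ell^\nu$, and we can take for $V$ a constant multiple of $\sum_jV_j$.
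\end{proof}

\subsection{Double dimers in infinite volume}

In \cite{Dub}, infinite paths are excluded by means of the growth exponent of loop-erased random walk. We need no rate, and a softer argument suffices.

\begin{Lem}\label{Lem:finite}
The double-dimer configuration on $\Xi$ has a.s.\ no infinite path, and \eqref{eq:Kenyon} holds on $\Xi$.
\end{Lem}
\begin{proof}
Take $\delta=1$. For a face $u$, let $h_i(u)$ be the sum of the signs $s_e$ over the dimers of the $i$-th matching that cross the vertical cut below $u$. Put $h=h_1-h_2$. In finite volume, condition on the union of the two matchings. This fixes $h_1+h_2$, and $h(u)$ is a sum of independent fair signs, one for each loop around $u$. We draw two consequences.

First, in finite volume $\E(h(u)h(v))$ is the mean number of loops around both $u$ and $v$. If two edges lie on the same loop, this loop surrounds a face adjacent to each of them. The event that two edges lie on the same path is an increasing union of local events. So on $\Xi$ its probability is at most the sum of $\E(h(u)h(v))$ over the pairs of adjacent faces. For edges at distance $d$ within a fixed horizontal strip, this sum is $O(d^{-2})$, by \eqref{eq:K} and the formula for edge covariances. By the Borel--Cantelli lemma, every path has finitely many vertices in each row.

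Second, the law $(p_a)$ of $h_1(u)$ satisfies $p_{a+1}p_{b-1}\le p_ap_b$ for $a\ge b$, because binomial coefficients decrease away from the center. This passes to infinite volume. Thus $(p_a)$ is log-concave and supported on an interval. If $\max p_a\ge\eps$, then $p_a$ falls to half its maximum within distance $O(1/\eps)$ of the mode and decays geometrically from there, so the variance is bounded in terms of $\eps$. But the variance tends to infinity with $\Im u$. Hence $\max p_a\to0$, and for every $k$,
\begin{equation}\label{eq:deloc}
\P(|h(u)|\le k)\to0\qquad\text{as }\Im u\to\infty.
\end{equation}

Suppose that infinite paths occur. Each has a leftmost lowest vertex and visits all higher rows. For some $k$, a given vertex of row $k$ is the leftmost lowest vertex of an infinite path with probability $c>0$. For $y\geq k$, pair this vertex with the leftmost vertex of the same path in row $y$. By translation invariance, a given vertex of row $y$ lies on a path that visits row $k$ with probability at least $c$. Now $h$ is constant along each side of a path, and $|h|\le k$ on the faces around a vertex of row $k$. So $|h|\le k$ on every face touching such a path. This contradicts \eqref{eq:deloc}.

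Finally, only finitely many edges cross the cuts, so the product in \eqref{eq:Kenyon} is bounded. As all paths are finite, it is locally constant at almost every configuration. So the left side of \eqref{eq:Kenyon} passes to the limit by weak convergence. The right side is a fixed polynomial in finitely many entries of $\rK^{-1}$, and it converges as well.
\end{proof}

\end{document}
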